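\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\large\bf General non-perturbative analysis of CKM and MNS matrices
and the range of the intrinsic CP phase allowed by DUNE and T2HK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which values of the intrinsic neutrino phase $\delta_\nu$ are compatible with a measured lepton mixing matrix.
All three mixing angles of the charged leptons are kept to all orders, and all their phases are arbitrary.
The answer is governed by $r=(X\sin\theta_{23}+Y\cos\theta_{23})/\tan\theta_{13}$, where $X$ and $Y$ bound the 1-2 and 1-3 mixings of the charged leptons.
For $r<1$ and moderate 2-3 mixing, the allowed values form an interval, and we prove closed upper and lower bounds on each endpoint.
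These bounds agree within $1^\circ$ in benchmarks where first-order perturbation theory is off by up to $24^\circ$.
For $r>1$, which includes charged-lepton angles equal to those of the CKM matrix, every value of $\delta_\nu$ is allowed.
We also obtain the exact smallest single rotation that can produce the observed CP violation from a CP-conserving neutrino sector, and an exact average of $\delta-\delta_\nu$ over the relative phases.
The results apply to quarks as well.
\end{abstract}

\section{Introduction}

T2HK \cite{T2HK} and DUNE \cite{DUNE} are expected to establish leptonic CP violation (CPV) if the Dirac phase $\delta$ lies more than about $30^\circ$ from $0$ and $\pi$.
They measure $U_{\rm MNS}=U_e^\dagger U_\nu$, whereas many flavor models predict the intrinsic phase $\delta_\nu$ of $U_\nu$.
Which values of $\delta_\nu$, then, does a measurement of $\delta$ leave open?

Corrections from $U_e$ have been studied for many special forms of $U_\nu$ \cite{AK,MPRS,DS,GPT}.
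For general $U_\nu$, Yang \cite{Y1} neglected the 1-3 mixing of $U_e$ and found $\delta\simeq\delta_\nu$ when its other mixings are sufficiently small.
Ref.~\cite{Y2} included part of the second order by reading the first-order correction as the sine of a phase shift.
Ref.~\cite{Y3} gave a rephasing invariant formula for $\delta$ and expanded it to first order in all three angles of $U_e$.
Ref.~\cite{Y4} gave an exact expression for $(U_e)_{13}=0$ in terms of the unobserved elements of $U_\nu$.
The mixing angles of $U_\nu$ were reconstructed from data for single rotations in Ref.~\cite{GMM}.
These works give formulae and estimates, but no bound on $\delta_\nu-\delta$ with a controlled error.
Such control is needed because the expansion parameter is about five times the charged-lepton angles.

In this letter, we remove both the neglect of the 1-3 mixing and the perturbative truncation.
The main result is the two-sided bound (\ref{main}) on the allowed range of $\delta_\nu$, together with the critical surface $r=1$ beyond which no restriction survives.

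\section{A general representation of the intrinsic phase for hierarchical Yukawa structure}

We work in the flavor basis in which the Yukawa matrix of charged leptons is hierarchical.
The sine, cosine and tangent of the observed angles $0<\theta_{ij}<\pi/2$ are denoted by $S_{ij},C_{ij},T_{ij}$.
Those of the PDG angles $\theta^e_{ij}$ of $U_e$ are $s^e_{ij},c^e_{ij},t^e_{ij}$.
We use the formula of Ref.~\cite{Y3} for the PDG phase of a unitary matrix $U$ whose five elements below are nonzero,
\begin{equation}
\delta(U)=\arg\frac{U_{11}U_{12}U_{23}U_{33}}{U_{13}\det U}\,. \label{inv}
\end{equation}
It holds in the PDG parameterization and is invariant under rephasing.
Thus $\delta=\delta(U_{\rm MNS})$, $\delta_\nu=\delta(U_\nu)$ and $\delta_e=\delta(U_e)$.

\subsection{An assumption from the hierarchy}

\begin{description}
\item[Assumption:] For given numbers $X,Y,Z<1$,
\begin{equation}
\left|\frac{(U_e)_{12}}{(U_e)_{11}}\right|=t^e_{12}\le X,\quad
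\left|\frac{(U_e)_{13}}{(U_e)_{11}}\right|=\frac{t^e_{13}}{c^e_{12}}\le Y,\quad
\left|\frac{(U_e)_{23}}{(U_e)_{33}}\right|=t^e_{23}\le Z. \label{box}
\end{equation}
The phase $\delta_e$ and the relative phases are arbitrary.

\item[Justification:] Approximate chiral symmetries suppress these ratios by powers of mass ratios, but do not fix their phases.
The estimates of Ref.~\cite{Y1} are $X\simeq\sqrt{m_e/m_\mu}\simeq0.07$ and $Y\simeq\sqrt{m_e/m_\tau}\simeq0.017$.
\end{description}

\subsection{Representation by observed parameters}

Writing $U_\nu=U_eU_{\rm MNS}$ builds in the measured angles, so that no constraint has to be solved.
This inversion was used for single rotations in Refs.~\cite{Y1,GMM}.
Let $V$ be the PDG form of $U_{\rm MNS}$ with its first row multiplied by $e^{i\delta}$,
\begin{equation}
V=\begin{pmatrix}
C_{12}C_{13}e^{i\delta}&S_{12}C_{13}e^{i\delta}&S_{13}\\
-S_{12}C_{23}-C_{12}S_{23}S_{13}e^{i\delta}&C_{12}C_{23}-S_{12}S_{23}S_{13}e^{i\delta}&S_{23}C_{13}\\
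S_{12}S_{23}-C_{12}C_{23}S_{13}e^{i\delta}&-C_{12}S_{23}-S_{12}C_{23}S_{13}e^{i\delta}&C_{23}C_{13}
\end{pmatrix}.
\end{equation}
Up to rephasing, $U_\nu=(\Phi^\dagger U_e^0\Phi)V$, where $U_e^0$ is the PDG form of $U_e$ and $\Phi$ is a diagonal phase matrix.
The two phase differences in $\Phi$, together with $\delta_e$, give each rotation an independent phase:
\begin{equation}
U_\nu=\begin{pmatrix}1&0&0\\0&c^e_{23}&c^e_{23}z\\0&-c^e_{23}z^*&c^e_{23}\end{pmatrix}V',\qquad
V'=\begin{pmatrix}cc'&cc'x&cc'y\\-cx^*&c&0\\-c^2c'y^*&-c^2c'xy^*&c'\end{pmatrix}V .
\end{equation}
Here $c=c^e_{12}=(1+|x|^2)^{-1/2}$ and $c'=c^e_{13}=(1+c^2|y|^2)^{-1/2}$, and both displayed rotation matrices have unit determinant.
The assumption (\ref{box}) becomes $|x|\le X$, $|y|\le Y$, $|z|\le Z$.

First we consider $V'$.
With $p=xS_{23}+yC_{23}$ and $q=xC_{23}-yS_{23}$, matrix multiplication gives
\begin{gather}
V'_{11}=cc'V_{11}(1+w_1),\quad V'_{12}=cc'V_{12}(1+w_2),\quad V'_{13}=cc'V_{13}(1+u),\nonumber\\
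V'_{23}=cV_{23}(1+w_3),\quad V'_{33}=c'V_{33}(1+w_4), \label{elements}
\end{gather}
where
\begin{gather}
u=\frac{p}{T_{13}},\qquad
w_1=-T_{13}p-\frac{T_{12}}{C_{13}}\,qe^{-i\delta},\qquad
w_2=-T_{13}p+\frac{qe^{-i\delta}}{T_{12}C_{13}},\nonumber\\
w_3=-\frac{T_{13}}{S_{23}}\,x^*,\qquad
w_4=-\frac{y^*(T_{13}+xS_{23})}{C_{23}(1+|x|^2)} .
\end{gather}

Next, the 2-3 rotation leaves the first row unchanged.
Define $\tan\theta'=|V'_{23}/V'_{33}|$ and $\chi=\arg(zV'_{33}/V'_{23})$.
The product $V'_{23}V'_{33}$ is multiplied by
\begin{gather}
(c^e_{23})^2(1+t^e_{23}e^{i\chi}\cot\theta')(1-t^e_{23}e^{-i\chi}\tan\theta')=\frac{N}{\sin2\theta'}\,,\nonumber\\
N\equiv\cos2\theta^e_{23}\sin2\theta'+\sin2\theta^e_{23}\,(\cos2\theta'\cos\chi+i\sin\chi). \label{N}
\end{gather}
In particular $|N|=\sin2\theta^\nu_{23}$, where $\theta^\nu_{23}$ is the 2-3 angle of $U_\nu$.
Eq.~(\ref{inv}) now yields the exact relation
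\begin{equation}
\delta_\nu-\delta=-\arg(1+u)+G(x,y)+\arg N,\qquad G\equiv\sum_{j=1}^4\arg(1+w_j). \label{exact}
\end{equation}
We take the right-hand side, with principal values, as the real representative of $\delta_\nu-\delta$.
This is the counterpart of the factorization in Ref.~\cite{Y4}, with a finite 1-3 mixing and with observed parameters in place of the elements of $U_\nu$.
The part of $G$ linear in $x$ and $y$ is
\begin{equation}
G^{(1)}=\Im(Bq),\qquad B=\frac{2\cot2\theta_{12}}{C_{13}}\,e^{-i\delta}+2T_{13}\cot2\theta_{23}. \label{B}
\end{equation}
To first order, Eq.~(\ref{exact}) is therefore $\Im[-u+Bq+z/(S_{23}C_{23})]$, which reproduces the coefficients of Ref.~\cite{Y3}.

\subsection{Constraints on the intrinsic phase}

We bound the three terms of Eq.~(\ref{exact}) in turn.
Let $P=XS_{23}+YC_{23}$, $Q=XC_{23}+YS_{23}$, and
\begin{gather}
r=\frac{P}{T_{13}},\qquad
a_1=T_{13}P+\frac{T_{12}Q}{C_{13}},\qquad
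a_2=T_{13}P+\frac{Q}{T_{12}C_{13}},\nonumber\\
a_3=\frac{T_{13}X}{S_{23}},\qquad
a_4=\frac{Y(T_{13}+XS_{23})}{C_{23}(1-X^2)} . \label{aj}
\end{gather}
Then $|u|\le r$ and $|w_j|\le a_j$.
We require $a_j<1$.
This condition and two further mild ones below are verified in Sec.~\ref{num}.

\paragraph{The term $\arg N$.}
Expanding both sides shows that
\begin{equation}
|N|^2=\sin^22\theta'\sin^2\chi+(\sin2\theta^e_{23}\cos2\theta'+\cos2\theta^e_{23}\sin2\theta'\cos\chi)^2 .
\end{equation}
If $\sin2\theta^e_{23}<\sin2\theta'$, then $\Re N>0$.
Since $\Im N=\sin2\theta^e_{23}\sin\chi$, it follows that
\begin{equation}
|\arg N|\le\arcsin\frac{\sin2\theta^e_{23}}{\sin2\theta'}\,. \label{Nbound}
\end{equation}
Equality holds, with either sign of $\arg N$, at $\cos\chi=-\tan2\theta^e_{23}\cot2\theta'$.

The angle $\theta'$ is close to $\theta_{23}$.
Eq.~(\ref{elements}) gives $\tan\theta'=T_{23}\,c|1+w_3|/(c'|1+w_4|)$, so that
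\begin{equation}
\left|\ln\frac{\tan\theta'}{T_{23}}\right|\le\ell\equiv\frac12\max(X^2,Y^2)-\ln(1-a_3)-\ln(1-a_4).
\end{equation}
In view of $1/\sin2\theta'=\cosh(\ln\tan\theta')$, we define two acute angles by
\begin{align}
\sin\gamma_{\max}&=\frac{2Z}{1+Z^2}\cosh\left(|\ln T_{23}|+\ell\right),\nonumber\\
\sin\gamma_{\min}&=\frac{2Z}{1+Z^2}\cosh\left(\max\{|\ln T_{23}|-\ell,\,0\}\right), \label{gamma}
\end{align}
and require the first right-hand side to be less than one.
Then $|\arg N|\le\gamma_{\max}$ always holds.
Moreover, for every $x,y$ and either sign, some $z$ with $|z|=Z$ gives $\pm\arg N\ge\gamma_{\min}$.

\paragraph{The term $G$.}
We use the standard method of majorants.
Each $w_j$ is a power series in $x,x^*,y,y^*$.
If its coefficients are replaced by their moduli and its variables by $X$ and $Y$, it is bounded term by term by the series of $a_j$.
In the same sense, $\ln(1+w_j)$ is bounded by $-\ln(1-a_j)$.
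For the linear terms we use Eq.~(\ref{B}) instead.
Thus $G$ is the imaginary part of an absolutely convergent series that is bounded term by term by
\begin{equation}
M(X,Y)=\bar BQ-\sum_{j=1}^4\ln(1-a_j)-a_1-a_2-a_3-\frac{T_{13}Y}{C_{23}}\,, \label{M}
\end{equation}
where $\bar B=2|\cot2\theta_{12}|/C_{13}+2T_{13}|\cot2\theta_{23}|\ge|B|$.
In particular, $|G|\le M$.

Let $|\xi|,|\eta|\le1$.
A monomial of degree $k$ in $\xi,\xi^*$ and degree $l$ in $\eta,\eta^*$ differs from $1$ by at most $k|1-\xi|+l|1-\eta|$.
Summing over the series, we find for $|x_0|=X$ and $|y_0|=Y$ that
\begin{equation}
|G(x_0\xi,y_0\eta)-G(x_0,y_0)|\le XM_X|1-\xi|+YM_Y|1-\eta|, \label{lip}
\end{equation}
where $M_X=\partial M/\partial X$ and $M_Y=\partial M/\partial Y$.
The last requirement is
\begin{equation}
\kappa\equiv2\sqrt{P\left(\frac{XM_X^2}{S_{23}}+\frac{YM_Y^2}{C_{23}}\right)}\le1 . \label{kappa}
\end{equation}

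\paragraph{The term $\arg(1+u)$.}
Let $0<r<1$ and $\varphi=\arcsin r$, so that $|\arg(1+u)|\le\varphi$.
The two extremes are reached at
\begin{equation}
(x_\pm,y_\pm)=\mp ie^{\mp i\varphi}(X,Y),\qquad 1+u_\pm=e^{\mp i\varphi}\cos\varphi . \label{trial}
\end{equation}
We show that these points also nearly extremize the sum $-\arg(1+u)+G$, because leaving them loses almost as much in the first term as it can gain in the second.

Write $x=x_+\xi$ and $y=y_+\eta$ with $|\xi|,|\eta|\le1$.
Put $r_x=XS_{23}/T_{13}$ and $r_y=YC_{23}/T_{13}$, so that $r=r_x+r_y$ and $u=-ie^{-i\varphi}(r_x\xi+r_y\eta)$.
Define $d\ge0$ by
\begin{equation}
\frac{d^2}{2r}\equiv\Im[e^{i\varphi}(1+u)]=r_x(1-\Re\xi)+r_y(1-\Re\eta)\ge\frac{r_x|1-\xi|^2+r_y|1-\eta|^2}{2}\,.
\end{equation}
The Cauchy--Schwarz inequality and Eq.~(\ref{lip}) give
\begin{equation}
|u-u_+|\le r_x|1-\xi|+r_y|1-\eta|\le d,\qquad |G(x,y)-G(x_+,y_+)|\le\frac{\kappa d}{2r}\,. \label{gain}
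\end{equation}
The angle $\varphi+\arg(1+u)$ is non-negative, and hence not smaller than its sine:
\begin{equation}
\varphi+\arg(1+u)\ge\frac{\Im[e^{i\varphi}(1+u)]}{|1+u|}\ge\frac{d^2}{2r(\cos\varphi+d)}\,. \label{loss}
\end{equation}
Set $h=\cos\varphi+d$.
By Eqs.~(\ref{gain}) and (\ref{loss}), the sum $-\arg(1+u)+G$ exceeds its value at $(x_+,y_+)$ by at most
\begin{equation}
\frac1{2r}\left(\kappa d-\frac{d^2}{h}\right)
=\frac1{2r}\left[(2-\kappa)\cos\varphi-(1-\kappa)h-\frac{\cos^2\varphi}{h}\right]
\le\frac{(1-\sqrt{1-\kappa})^2}{2\tan\varphi}\equiv g . \label{g}
\end{equation}
The last step is the inequality of arithmetic and geometric means.
Complex conjugation of $x$ and $y$, together with $\delta\to-\delta$, reverses the sign of the sum and gives the corresponding bound at $(x_-,y_-)$.

\paragraph{The allowed range.}
Under the above conditions, Eq.~(\ref{exact}) is continuous on a compact connected set, so its range is a closed interval.
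Upper bounds on the endpoints follow from Eq.~(\ref{g}) and $|\arg N|\le\gamma_{\max}$.
Lower bounds follow by choosing the points (\ref{trial}) and saturating Eq.~(\ref{Nbound}).
This proves the following.

\begin{description}
\item[Main result:] Let $r<1$, $a_j<1$, $\sin\gamma_{\max}<1$ and $\kappa\le1$.
The values of $\delta_\nu$ compatible with $U_{\rm MNS}$ and Eq.~(\ref{box}) form an interval $[\delta-\Delta_-,\,\delta+\Delta_+]$, and
\begin{equation}
\boxed{\ \gamma_{\min}\ \le\ \Delta_\pm-\arcsin r\mp G(x_\pm,y_\pm)\ \le\ \gamma_{\max}+g\ } \label{main}
\end{equation}
For $r=0$ one sets $G=g=0$.
\end{description}
The lower bounds are realized with $|x|=X$, $|y|=Y$, $|z|=Z$.
Hence Eq.~(\ref{main}) also holds when the three angles of $U_e$ are known and only the phases are free.
It brackets the endpoints rather than giving them exactly, but no bound based on Eq.~(\ref{box}) can improve it by more than $g+\gamma_{\max}-\gamma_{\min}$.
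Note that $g\to0$ for $r\to1$, where perturbation theory is least reliable.

A simpler bound, independent of $\delta$, is
\begin{equation}
|\delta_\nu-\delta|\le\arcsin r+M+\gamma_{\max}. \label{simple}
\end{equation}
For orientation, dropping terms of second order in $T_{13},X,Y$ at fixed $r$ and $Z$ reduces Eq.~(\ref{main}) to
\begin{equation}
\Delta_\pm\simeq\arcsin r+\arcsin\frac{2Z}{(1+Z^2)\sin2\theta_{23}}-2\cot2\theta_{12}\,(XC_{23}-YS_{23})\cos(\delta\pm\varphi).
\end{equation}

\paragraph{The critical surface.}
Now let $r>1$, still with $a_j<1$ and $\sin\gamma_{\max}<1$.
Take $(x,y)=e^{it}(X,Y)$ and $\chi=0$, so that $\arg N=0$.
As $t$ runs from $0$ to $2\pi$, $1+u=1+re^{it}$ winds once around the origin, while $G$ returns to its initial value.
Therefore
\begin{equation}
XS_{23}+YC_{23}>T_{13}\quad\Longrightarrow\quad\text{every value of $\delta_\nu$ is allowed, for every $\delta$.} \label{crit}
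\end{equation}
For $r<1$, in contrast, Eq.~(\ref{simple}) excludes an arc around $\delta+\pi$ whenever $M+\gamma_{\max}\le\pi/2$.
In that case $r=1$ is the exact boundary of the region in which $\delta$ restricts $\delta_\nu$.
At $Y=0$ it reduces to the critical 1-2 mixing of Ref.~\cite{Y1}, where the 1-3 angle of $U_\nu$ can vanish.

The 2-3 mixing has a similar threshold.
For $x=y=0$, $N$ traces an ellipse that crosses the real axis at $\sin(2\theta_{23}\pm2\theta^e_{23})$.
It encloses the origin if $\sin2\theta^e_{23}>\sin2\theta_{23}$.
Thus $\delta_\nu$ is also arbitrary if $Z>\min(T_{23},1/T_{23})$.

\subsection{Average over relative phases}

The relation $\delta\simeq\delta_\nu$ has an exact version for the mean value.
Write $U_{\rm MNS}=A\,{\rm diag}(e^{i\rho_1},e^{i\rho_2},e^{i\rho_3})\,U^0_\nu$ with $A=U_e^{0\dagger}$.
Here we fix the PDG forms $U_e^0$ and $U_\nu^0$, rather than the observed angles, and average uniformly over the $\rho_i$.
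Each element is
\begin{equation}
(U_{\rm MNS})_{ij}=A_{ii}e^{i\rho_i}(U^0_\nu)_{ij}(1+\omega_{ij}),\qquad
\omega_{ij}=\sum_{k\ne i}\frac{A_{ik}(U^0_\nu)_{kj}}{A_{ii}(U^0_\nu)_{ij}}\,e^{i(\rho_k-\rho_i)} .
\end{equation}
Suppose that $|\omega_{ij}|<1$ for all phases and for the five elements in Eq.~(\ref{inv}).
Then $\delta-\delta_\nu$ equals $\arg(A_{11}A_{22}A_{33})$ plus five terms $\pm\Im\ln(1+\omega_{ij})$.
The power $\omega_{ij}^n$ depends on $\rho_i$ only through the factor $e^{-in\rho_i}$, so each logarithm has zero mean.
Hence
\begin{equation}
\langle\delta-\delta_\nu\rangle=\arg\left(1-t^e_{12}t^e_{23}s^e_{13}e^{-i\delta_e}\right). \label{mean}
\end{equation}
For $s^e_{13}=0$ or $\sin\delta_e=0$, the mean shift vanishes to all orders.

\section{The Jarlskog invariant and numerical consequences}

For a single rotation, one can decide exactly whether $U_\nu$ may conserve CP.
The Jarlskog invariant \cite{J} of $U\equiv U_{\rm MNS}$ is $J=\frac12|U_{e1}U_{e2}U_{e3}|\sin2\theta_{23}\sin\delta$.
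For $x=y=0$, Eq.~(\ref{N}) gives the invariant $J_\nu$ of $U_\nu$ as
\begin{equation}
\frac{2J_\nu}{|U_{e1}U_{e2}U_{e3}|}=\Im(Ne^{i\delta})
=\cos2\theta^e_{23}\sin\lambda+\sin2\theta^e_{23}(\cos2\theta_{23}\sin\delta\cos\chi+\cos\delta\sin\chi),
\end{equation}
where $\lambda=\arcsin(\sin2\theta_{23}\sin\delta)$.
The last bracket oscillates in $\chi$ with amplitude $\cos\lambda$.
The right-hand side therefore takes exactly the values between $\sin(\lambda-2\theta^e_{23})$ and $\sin(\lambda+2\theta^e_{23})$.
This range contains zero if and only if $\sin2\theta^e_{23}\ge|\sin\lambda|$.

A permutation of rows changes at most the common sign of $J$ and $J_\nu$.
Thus, if $U_e$ is a single rotation in the $i$-$j$ plane and $k$ is the remaining row,
\begin{equation}
J_\nu=0\ \text{for some relative phase}\quad\Longleftrightarrow\quad
\sin2\theta^e_{ij}\ge\frac{2|J|}{|U_{k1}U_{k2}U_{k3}|}\,. \label{iff}
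\end{equation}
The factorization of $J$ used here is familiar from the Fritzsch--Xing parameterization \cite{FX}.
For $k=\tau$, Eq.~(\ref{iff}) decides without expansion when the relative phase $\alpha$ of Ref.~\cite{Y1} can be the only source of the observed CPV.

\subsection{Numerical results}\label{num}

As reference input we take the NuFIT 6.1 best fit for normal ordering with atmospheric data \cite{NuFit},
\begin{equation}
S_{12}^2=0.3088,\qquad S_{23}^2=0.470,\qquad S_{13}^2=0.02248 .
\end{equation}
It gives $r=4.521X+4.801Y$ and $\bar B=0.855$.
All numbers below are direct evaluations of the closed formulae at central values, without experimental errors.

We first check the conditions on the whole region $r\le1$, $Z\le0.25\simeq\sqrt{m_\mu/m_\tau}$.
There $X\le T_{13}/S_{23}$ and $Y\le T_{13}/C_{23}$.
The linear functions $a_1,a_2,a_3$ are largest at a vertex of the triangle $r\le1$, and $a_4$ increases with $X$ and $Y$.
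This gives
\begin{equation}
a_1<0.132,\qquad a_2<0.267,\qquad a_3<0.049,\qquad a_4<0.092 .
\end{equation}
Bounding each term separately, we find $M<0.25$, $M_X<1.44$, $M_Y<1.37$, $\ell<0.18$ and $\gamma_{\max}<29^\circ$.
Consequently,
\begin{equation}
\kappa\le2P\max\left(\frac{M_X}{S_{23}},\frac{M_Y}{C_{23}}\right)\le0.64\,r,\qquad g\le0.04\sin2\varphi .
\end{equation}
All conditions hold, and $g<2.3^\circ$ throughout the region.
Since $M+\gamma_{\max}<\pi/2$, the boundary $r=1$ is exact.

Table~\ref{tab} shows three cases.
Case A uses the estimates of Ref.~\cite{Y1} with $Z\simeq m_\mu/m_\tau$.
Case B corresponds to the range treated perturbatively in Ref.~\cite{Y3}, and case C to the CKM-like range of Ref.~\cite{Y4}.
For comparison we list the maximum of the first-order expression over all phases,
\begin{equation}
\Delta^{(1)}=X\left|\frac{S_{23}}{T_{13}}-BC_{23}\right|+Y\left|\frac{C_{23}}{T_{13}}+BS_{23}\right|+\frac{Z}{S_{23}C_{23}}\,.
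\end{equation}
First order is adequate in case A.
It underestimates the shift by about $15^\circ$ in case B and by up to $24^\circ$ in case C, where it also misses the asymmetry of the interval.
In case C, dropping the 1-3 mixing $Y=0.01$ would lower $\varphi$ from $72.2^\circ$ to $64.7^\circ$.

\begin{table}[t]
\centering
\begin{tabular}{llccc}
\hline
& & A & B & C\\
& $(X,Y,Z)$ & $(0.07,0.017,0.06)$ & $(0.1,0.1,0.1)$ & $(0.2,0.01,0.05)$\\
\hline
& $r$ & 0.398 & 0.932 & 0.952\\
& $\kappa$ & 0.142 & 0.462 & 0.480\\
& $\varphi$ & 23.46 & 68.77 & 72.21\\
& $\gamma_{\min},\ \gamma_{\max}$ & 6.87, 6.89 & 11.42, 11.50 & 5.72, 5.77\\
& $g$ & 0.36 & 0.79 & 0.72\\
\hline
$\delta=180^\circ$ & $\Delta_\pm$ & 31.9--32.3 & 80.2--81.2 & 79.1--79.9\\
& $\Delta^{(1)}$ & 31.5 & 65.1 & 66.8\\
\hline
$\delta=270^\circ$ & $\Delta_+$ & 29.6--30.0 & 80.0--80.9 & 72.5--73.4\\
& $\Delta_-$ & 31.1--31.6 & 80.3--81.3 & 84.8--85.7\\
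& $\Delta^{(1)}$ & 29.9 & 65.3 & 60.6\\
\hline
\end{tabular}
\caption{Lower and upper bounds on $\Delta_\pm$ from Eq.~(\ref{main}), rounded outward, and the first-order value $\Delta^{(1)}$. Angles are in degrees.}
\label{tab}
\end{table}

In case A, $M=3.55^\circ$, and Eq.~(\ref{simple}) gives $|\delta_\nu-\delta|<34^\circ$ for every $\delta$.
The two possible experimental outcomes then have the following meaning.

\begin{description}
\item[If CPV is observed.]
In case A, a value of $\delta$ more than $34^\circ$ from both $0$ and $\pi$ proves that $U_\nu$ violates CP.
This threshold cannot be lowered below $32^\circ$: at $\delta=212^\circ$, Eq.~(\ref{main}) gives $\Delta_->32.1^\circ$, so $\delta_\nu=\pi$ is still allowed.
A discovery at the edge of the experimental reach therefore does not establish intrinsic CPV.
For the same $\delta$, Eq.~(\ref{iff}) shows that the smallest single rotations compatible with $J_\nu=0$ are $\theta^e_{12}\simeq0.105$, $\theta^e_{13}\simeq0.122$ and $\theta^e_{23}\simeq0.279$.

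\item[If CPV is not observed.]
Suppose that $\delta$ is confined within $30^\circ$ of $0$ or $\pi$.
In case A, $\delta_\nu$ then lies within $64^\circ$ of the same value, and maximal intrinsic CPV is excluded.
Unlike the limit of Ref.~\cite{Y1}, this is a bound on $\delta_\nu$ alone that allows for any cancellation among the phases.
\end{description}

Both conclusions disappear if $U_e$ has the angles of the CKM matrix.
Then $X=0.231$ and $Y=0.0038$, so that $r=1.06$.
By Eq.~(\ref{crit}), no measurement of $\delta$ restricts $\delta_\nu$ unless the model also restricts other phases or the angles of $U_\nu$.

\subsection{CKM matrix}

The derivation carries over to quarks with $(e,\nu)\to(u,d)$.
We use the UTfit values \cite{UTfit} $S_{12}=0.22519$, $S_{23}=0.04200$, $S_{13}=0.003714$ and $\delta_{\rm KM}=1.137\simeq65.1^\circ$.
They give $r=11.3X+269Y$.

If the up-type mixings scale as mass ratios, we may take $(X,Y,Z)=(0.002,10^{-5},0.004)$.
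Then $\varphi=1.45^\circ$, $M=0.48^\circ$ and $\gamma_{\max}=5.47^\circ$, and Eq.~(\ref{simple}) yields
\begin{equation}
|\delta_d-\delta_{\rm KM}|<7.5^\circ .
\end{equation}
If they scale as square roots of mass ratios, $(X,Y,Z)=(0.04,0.0027,0.06)$.
Then $r=1.18>1$ and $Z>T_{23}$, and either fact alone makes $\delta_d$ arbitrary.

By Eq.~(\ref{iff}), the smallest single rotations that produce the entire observed CPV from a real $U_d$ are
\begin{equation}
\theta^u_{12}\simeq0.088,\qquad\theta^u_{13}\simeq0.0034,\qquad\theta^u_{23}\simeq0.038 .
\end{equation}
The first agrees with the near-critical solution found in Ref.~\cite{Y1}.
The other two show that a small 1-2 mixing does not by itself guarantee $\delta_{\rm KM}\simeq\delta_d$.
One also needs $\theta^u_{13}\ll|V_{ub}|$ and $\theta^u_{23}\ll|V_{cb}|$.

\section{Summary}

We have replaced the approximate relation $\delta\simeq\delta_\nu$ by the range of $\delta_\nu$ that the data allow, keeping all charged-lepton angles and phases.
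Below the critical surface $XS_{23}+YC_{23}=T_{13}$, the range is an interval whose endpoints are bracketed by Eq.~(\ref{main}), to better than $1^\circ$ in the three cases considered.
Above this surface, $\delta_\nu$ is unrestricted.
For a single rotation, Eq.~(\ref{iff}) is the exact condition for a CP-conserving $U_\nu$ to be possible, and Eq.~(\ref{mean}) gives the exact mean shift.

For $(X,Y,Z)=(0.07,0.017,0.06)$, the intrinsic phase lies within $34^\circ$ of the phase measured by DUNE and T2HK, and this number is optimal within $2^\circ$.
For charged-lepton angles as large as the CKM angles, as in some unified theories, the measurement alone does not restrict $\delta_\nu$.

\end{document}
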